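# A short proof of the explicit model for quantized cotangent stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Pridham and Schenkel define the quantization of $T^*[X/G]$ as a homotopy limit of dg-categories. Their main theorem identifies it, for reductive $G$, with a dg-category of strictly equivariant modules. We give an elementary proof based on one explicit chain homotopy. It needs no strictification theorem, and it also applies to modules that are not perfect.

## Introduction

Let a reductive group $G$ act on a smooth affine scheme $X$ over a field $k$ of characteristic $0$. Building on Pridham's existence theorem [Pri], Benini, Pridham and Schenkel quantize $T^*[X/G]$ as the homotopy limit of a cosimplicial dg-category $\mathcal L^\bullet$. Their main result [BPS, Proposition 3.14] says that an explicit dg-category $\mathcal C$ of triples $(V,\nabla,\Psi)$ is a model for this limit.

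Theirs is the only proof I know. For full faithfulness, it discards the Lie algebra cochains as acyclic and reduces to group cohomology. For essential surjectivity, it:

- truncates modulo $\hbar^m$ and uses Positselski's model structure of the second kind [Pos];
- applies the Hirschowitz–Simpson strictification theorem [HS];
- argues by induction on the lowest nonzero homology group;
- removes the truncation through a tower of fibrations of dg-categories.

**What is new.** We replace this argument by two observations.

1. After a change of coordinates, the diagram consists of modules over the tensor powers of the de Rham algebra $\Omega$ of $G$. The Čech complex of a homotopy coherent object then already carries *strict* operators $\nabla$ and $\Psi$ and a strict $G$-action.
2. Applying a linear form to the last factor $\Omega$ gives a homotopy on this complex (Lemma 2). The Haar integral yields full faithfulness. Together with evaluation at the identity, it also yields essential surjectivity.

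No boundedness is used, so the theorem also holds without perfectness.

Beyond textbook algebra, we quote only the formula for the homotopy limit of an arbitrary cosimplicial dg-category (§1.3). From [BPS] we take only the objects appearing in the statement.

**Borrowed ideas.** Contracting an Amitsur complex by a linear retraction is a classical device in descent theory. Writing that complex as a tensor algebra goes back to Roiter; see [Br]. Related homotopies for twisted complexes appear in [W]. Triples are an $\hbar$-version of the equivariant complexes of Beilinson–Ginzburg and Duflo–Vergne, and our free triples come from that theory; see [Pa]. Building a triple by attaching cells also occurs in [BPS].

## 1. The statement

Degrees are cohomological. Commutators and linearity follow the Koszul sign rule. We write $\bar V=V/\hbar V$, and call $V$ *complete* if $V=\varprojlim V/\hbar^mV$ in each degree.

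For complete modules, tensor products are completed, and a $G$-action means compatible rational actions on the quotients $V/\hbar^mV$. This convention is implicit in [BPS], where each category is identified with the limit of its truncations.

Reductivity enters through two facts: rational representations are semisimple, and there is a translation-invariant linear form $\int:\mathcal O(G)\to k$ with $\int1=1$.

We also use the following standard fact, proved by successive approximation in the cone.

**(F)** A filtered map between complexes with complete descending $\mathbb N$-filtrations is a quasi-isomorphism if it is one on each graded piece.

### 1.1. Triples

Let $X=\operatorname{Spec}A$. Let $\mathfrak g$ be the Lie algebra of $G$, with basis $t_a$, and write $\rho$ for its action on any representation.

Let $D$ be the $k[\hbar]$-algebra of differential operators generated by $A$ and the operators $\hbar v$, for $v\in\operatorname{Der}A$. The moment map $\mu(t)=-\hbar\rho_A(t)\in D$ is equivariant, and
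$$[\mu(t),r]=-\hbar\,\rho(t)(r)\qquad(r\in D).\tag{1}$$
Put $R=D\otimes\Lambda\mathfrak g$, with exterior generators $\psi_t$ of degree $-1$. The algebra $B=\bar R$, with $d\psi_t=\mu(t)$, is the algebra of functions on the derived zero locus of the moment map.

A *triple* is a $G$-equivariant graded $R$-module with an equivariant $D$-linear differential $d$ such that
$$[d,\psi_t]=\mu(t)+\hbar\rho(t).\tag{2}$$
In the notation of [BPS], $\nabla_v$ and $\Psi_t$ are the actions of $\hbar v$ and $\psi_t$. Morphism complexes are $\operatorname{Hom}^G_R(V,W)$.

The dg-category $\mathcal C$ consists of the complete triples $V$ such that:

- **(a)** $V/\hbar^mV$ is a projective graded $R/\hbar^m$-module for every $m$;
- **(b)** $\bar V$ is a cofibrant and perfect dg $B$-module.

Condition (a) and completeness imply that $V$ has no $\hbar$-torsion. Lifting through one power of $\hbar$ at a time also gives:

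**(L)** If $V$ satisfies (a) and $W$ is a complete graded $R$-module, then every $R$-linear map from $V$ to a quotient of $\bar W$ lifts to $W$.

### 1.2. The diagram

We recall the algebras $\mathfrak A^n$ of [BPS, §3.3], using points of $G$ in place of Sweedler notation. Before completion,
$$\mathfrak A^n=\mathcal O(G^n)\otimes\Lambda(\theta_0,\dots,\theta_n)\otimes R.$$
The coordinates on $G^n$ are $g_1,\dots,g_n$. Each $\theta_j=\theta_j^at_a$ is $\mathfrak g$-valued of degree $1$, and $\tilde r$ denotes the copy of $r\in R$. The three factors are subalgebras. Their generators graded-commute across factors, except that
$$[\tilde\psi_t,\theta_j]=-\hbar\operatorname{Ad}_{(g_1\cdots g_j)^{-1}}t.\tag{3}$$
The differential is
$$d\theta_j=-\tfrac12[\theta_j,\theta_j],\qquad dg_j=g_j\theta_j-\theta_{j-1}g_j,\tag{4}$$
$$d\tilde r=\theta_0^a\,\widetilde{\rho(t_a)r}\quad(r\in D),\qquad d\tilde\psi_t=\widetilde{\mu(t)}+\theta_0^a\,\tilde\psi_{[t_a,t]}.\tag{5}$$
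A monotone map $\alpha:[m]\to[n]$ acts by
$$\theta_j\mapsto\theta_{\alpha(j)},\qquad g_j\mapsto g_{\alpha(j-1)+1}\cdots g_{\alpha(j)},\qquad \tilde r\mapsto\big((g_1\cdots g_{\alpha(0)})\cdot r\big)^{\sim}.\tag{6}$$

The local quantizations $\mathcal L^n$ are full dg-subcategories of complete dg $\mathfrak A^n$-modules, related by extension of scalars. The objects of $\mathcal L^0$ are the Chevalley–Eilenberg complexes $\mathrm{CE}(\mathfrak g,U)$, where $U$ is defined like an object of $\mathcal C$ but has only a $\mathfrak g$-action. As a graded module,
$$\mathrm{CE}(\mathfrak g,U)=\mathfrak A^0\otimes_RU.$$
The definition for $n\geq1$ is analogous, but there we use only fullness.

Let $J\subset\mathfrak A^0$ be the dg ideal generated by $\hbar$ and the $\theta_0^a$. Then
$$\mathfrak A^0/J=B,\qquad J^{\dim\mathfrak g+1}\subset\hbar\,\mathfrak A^0,\qquad B\otimes_{\mathfrak A^0}\mathrm{CE}(\mathfrak g,U)=\bar U.\tag{7}$$

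### 1.3. The homotopy limit

The following formula holds for every cosimplicial dg-category $\mathcal L^\bullet$ [AØ, Proposition 4.0.2]. We use the signs and vertex order of [BHW, §3.2], and suppress the canonical isomorphisms between iterated extensions of scalars.

For $M\in\mathcal L^0$, let $M_{(j)}\in\mathcal L^n$ be its image under the vertex $j$. A *cochain* from $M$ to $M'$ is an element
$$f=(f_n)\in\prod_{n\ge0}\mathcal L^n(M_{(n)},M'_{(0)})[-n].$$
Suppose $f$ has cosimplicial degree $p$ and internal degree $q$, and $f'$ has cosimplicial degree $r$. With strings of indices denoting images under faces, set
$$ff'=(-1)^{qr}f_{0\dots p}\circ f'_{p\dots p+r},\qquad \delta f=(-1)^pdf+\sum_{j=1}^p(-1)^jf_{0\dots\hat\jmath\dots p+1}.$$

An object of $\mathcal T=\operatorname{holim}\mathcal L^\bullet$ is a pair $(M,\phi)$. Here $\phi=(\phi_n)_{n\geq1}$ is a cochain from $M$ to itself of total degree $1$, such that $\delta\phi+\phi\phi=0$ and $\phi_1$ is a homotopy equivalence. Morphisms are cochains, with differential
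$$f\mapsto\delta f+\phi'f-(-1)^{|f|}f\phi.$$
The construction is $k[[\hbar]]$-linear in our case. Restriction of scalars to $k$ preserves and detects homotopy limits, so the choice of base ring does not matter.

**Theorem.** *Let $G$ be reductive. Define $F:\mathcal C\to\mathcal T$ by $V\mapsto(\mathrm{CE}(\mathfrak g,V),\phi)$, where $\phi_1$ is given by the coaction and $\phi_n=0$ for $n>1$. Then $F$ is a quasi-equivalence of $k[[\hbar]]$-linear dg-categories. The same holds if the word "perfect" is deleted from all the definitions.*

The first assertion is [BPS, Proposition 3.14].

## 2. Homogeneous coordinates

Let $\Omega$ be the algebraic de Rham algebra of $G$. Then $\Omega_n=\Omega^{\otimes(n+1)}$ is the de Rham algebra of $G^{n+1}$, with coordinates $x_0,\dots,x_n$. These algebras form a cosimplicial algebra through $x_j\mapsto x_{\alpha(j)}$.

Let $g\in G$ act by pullback along $(x_j)\mapsto(g^{-1}x_j)$. Let $\iota_t$ be contraction with the corresponding vector field. Thus
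$$[d,\iota_t]=\rho(t),\qquad \iota_t(x_j^{-1}dx_j)=-\operatorname{Ad}_{x_j^{-1}}t.$$

Let $\mathcal M^n$ be the dg-category of complete triples with an equivariant dg $\Omega_n$-module structure satisfying
$$[r,\omega]=0\quad(r\in D),\qquad[\psi_t,\omega]=\hbar\,\iota_t\omega.\tag{8}$$
Morphisms are equivariant and linear over $R$ and $\Omega_n$.

**Lemma 1.** *Taking $G$-invariants is an equivalence from $\mathcal M^n$ to complete dg $\mathfrak A^n$-modules. It is compatible with extension of scalars along the cosimplicial maps.*

*Proof.* It suffices to work modulo each $\hbar^m$. Let $S^n=\Omega_n\otimes R$ be the graded algebra with relations (8). Let $H=\mathcal O(G)$ be its central subalgebra of functions of $x_0$. Put
$$g_j=x_{j-1}^{-1}x_j,\qquad\theta_j=x_j^{-1}dx_j,\qquad\tilde r=x_0\cdot r\in H\otimes R.$$
These elements are invariant. They satisfy (3), (4) and (6), because $x_j=x_0g_1\cdots g_j$.

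This change of variables is invertible over $H$. Hence $S^n=H\otimes\mathfrak A^n$ as graded algebras, with $G$ acting only on $H$. Every equivariant $H$-module $N$ equals $H\otimes N^G$, by the fundamental theorem of Hopf modules [Sw, Theorem 4.1.1]. So $N\mapsto N^G$ is an equivalence on graded modules. Its inverse $S^n\otimes_{\mathfrak A^n}(-)$ commutes with extension of scalars.

It remains to match differentials. Since $N=\Omega_n\otimes_{\Omega_n^G}N^G$, the Leibniz rule identifies invariant $\Omega_n$-module differentials on $N$ with $\Omega_n^G$-module differentials on $N^G$. This too commutes with extension of scalars. Given such a differential, put
$$K(r)=[d,r]\quad(r\in D),\qquad K(\psi_t)=[d,\psi_t]-\mu(t)-\hbar\rho(t).$$
Then $N$ is a triple exactly when $K=0$. These operators are $H$-linear, by (8) and the identity $\iota_tdf=\rho(t)f$.

For $r\in D\oplus\psi_{\mathfrak g}$, write $\tilde r=\sum f_ir_i$ with $f_i\in H$. Then $\sum df_i\,r_i=\theta_0^a\,\widetilde{\rho(t_a)r}$. Since $\rho$ vanishes on $N^G$, we obtain
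$$[d,\tilde r]-(d\tilde r)=\sum f_iK(r_i)\quad\text{on }N^G,$$
where $d\tilde r$ is given by (5). Now $N^G$ generates $N$ over $H$, and $r\mapsto\tilde r$ is invertible over $H$. So the left side vanishes for all $r$ if and only if $K=0$. ∎

From now on we regard $\mathcal L^n$ as a full subcategory of $\mathcal M^n$. Two constructions become simpler.

**The functor $F$.** We have $FV=(V\otimes\Omega,\ \phi_1=\mathrm{id})$, where $\psi_t$ acts as $\psi_t\otimes1+1\otimes\hbar\iota_t$. Indeed, the invariants of $V\otimes\Omega$ are $\Lambda(\theta_0)\otimes\{x_0\cdot v:v\in V\}$, with the Chevalley–Eilenberg differential. The identity of $V\otimes\Omega\otimes\Omega$ sends $x_1\cdot v$ to $x_0\cdot(g_1\cdot v)$, which is the coaction.

**Reduction modulo $J$.** Let $\varepsilon:\Omega\to k$ be restriction to the identity $e\in G$. For $M\in\mathcal M^0$, put
$$M_e=\bar M\otimes_{\Omega,\varepsilon}k.$$
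Setting $x_0=e$ and $\theta_0=0$ shows that $M_e=M^G/JM^G$ as dg $B$-modules.

## 3. The Čech complex and its homotopy

Let $(M,\phi)\in\mathcal T$. View $M$ as a right $\Omega$-module by the sign rule. Introduce a $G$-invariant letter $u$ of degree $1$, and put
$$C=C(M)=\prod_{n\ge0}M\otimes(u\Omega)^{\otimes n}.$$
Its elements are series of words $m\,u\omega_1\cdots u\omega_n$. Write $c_0\in M$ for the component of $c$ containing no $u$.

The group $G$ acts diagonally and $D$ acts on $M$. Extend $d$ and $\psi_t$ to words by the Leibniz rule, with
$$du=-u^2,\qquad\psi_t(u)=0,\qquad\psi_t(\omega)=\hbar\iota_t\omega.$$
Then $d^2=0$ and (2) holds on $C$.

### Cochains as operators

A morphism $M_{(n)}\to M'_{(0)}$ is the same as an equivariant $R$-linear map $M\to M'\otimes\Omega^{\otimes n}$ that is $\Omega$-linear for the last tensor factor. Convert tensors into words by
$$\sigma_0=\mathrm{id},\qquad\sigma_n(y\otimes\omega)=(-1)^{|y|}\sigma_{n-1}(y)\,u\omega.$$
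A cochain $f$ then defines an operator $C(M)\to C(M')$ by
$$f(m)=\sum_n\sigma_nf_n(m),\qquad f(c\,u\omega)=f(c)\,u\omega.$$
This operator commutes with right multiplication by $u$ and by $\Omega$.

The product of cochains becomes composition: the sign $(-1)^{qr}$ comes from moving $r$ letters $u$ past a map of degree $q$. Also $\delta f$ becomes $[d,f]$: differentiating the $j$-th letter $u$ inserts a $1$ in slot $j$, with sign $(-1)^j$.

Thus the equation for $\phi$ says $(d+\phi)^2=0$. Define
$$\partial c=(d+\phi)c-(-1)^{|c|}cu.$$
Since $du=-u^2$, we have $\partial^2=0$. The operator $\partial-d$ is equivariant and $R$-linear, so $\partial$ also satisfies (2). From now on $C$ carries the differential $\partial$.

The last term of $\partial$ graded-commutes with every cochain. Hence the differential on morphisms of $\mathcal T$ is $f\mapsto[\partial,f]$.

For $FV$ we have $\phi(v\omega)=(-1)^{|v|}v\,u\omega$, so $\partial v=dv$ for $v\in V$. Thus $V$ is a subcomplex of $C(FV)$. Restriction to it gives an isomorphism of complexes
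$$\mathcal T\big(FV,(M,\phi)\big)=\operatorname{Hom}_R^G\big(V,C(M)\big).\tag{9}$$

### The finite part

The complex $C$ is complete and $\hbar$-torsion-free. It is a limit of rational representations, but need not be rational itself. Let $C^{\rm fin}$ be the sum of its finite-dimensional subrepresentations. This is stable under $R$ and $\partial$, so it is a triple with a rational $G$-action.

For irreducible $E$, the isotypic projector $e_E$ is natural. Its image $\operatorname{Hom}_G(E,-)\otimes_{\operatorname{End}_GE}E$ commutes with limits. Hence $C^{\rm fin}=\bigoplus_Ee_EC$, and likewise for $\bar C$. In particular,
$$\overline{C^{\rm fin}}=\bar C^{\rm fin}.$$

### The key lemma

**Lemma 2.**

1. *For $W\in\mathcal C$, the inclusion $\bar W\to\overline{C(FW)}$ is an equivariant $B$-linear homotopy equivalence.*
2. *For $(M,\phi)\in\mathcal T$, the inclusion $\bar C^{\rm fin}\to\bar C$ is a quasi-isomorphism.*
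3. *For $(M,\phi)\in\mathcal T$, the $B$-linear map $\pi:\bar C\to M_e$, $c\mapsto[c_0]$, is a quasi-isomorphism.*

*Proof.* Let $\lambda:\Omega\to k$ be linear, zero in positive degrees, with $\lambda(1)=1$. Define $h$ on $\bar C$ by
$$h(m)=0\quad(m\in\bar M),\qquad h(c\,u\omega)=-(-1)^{|c|}\lambda(\omega)\,c.$$
It is $B$-linear, because modulo $\hbar$ the operators $\psi_t$ act only on $\bar M$.

By the definition of $\partial$,
$$\partial(c\,u\omega)=(\partial c)\,u\omega-(-1)^{|c|}c\,u\,d\omega+(-1)^{|c|+|\omega|}c\,u\omega\,u.$$
Apply $h$, using $\lambda(d\omega)=0$ and $\lambda(1)=1$:
$$h\partial(c\,u\omega)=(-1)^{|c|}\lambda(\omega)\,\partial c+c\,u\omega=-\partial h(c\,u\omega)+c\,u\omega.$$
For $m\in\bar M$ we have $h\partial m=h\phi(m)+m$. Therefore the chain map $P=1-\partial h-h\partial$ is given by
$$\boxed{P(c)=-h\,\phi(c_0).}$$

(1) Take $\lambda=\int$, so that $h$ is equivariant. For $FW$ the formula gives $P(w\omega)=\lambda(\omega)w$. Thus $P$ is a retraction onto $\bar W$, homotopic to the identity.

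(2) Take $\lambda=\int$ again. Then $h$ preserves $\bar C^{\rm fin}$. The map $P$ factors equivariantly through the rational representation $\bar M$, so it takes values in $\bar C^{\rm fin}$. Hence $h$ contracts $\bar C/\bar C^{\rm fin}$.

(3) Take $\lambda=\varepsilon$. Since $\varepsilon$ is multiplicative and $\phi$ is right $\Omega$-linear, $P(m\omega)=\varepsilon(\omega)P(m)$. So $P=s\pi$ for a chain map $s:M_e\to\bar C$. As $P\simeq1$, the map $\pi$ is injective on cohomology.

On the other hand, $-h\sigma_1=1\otimes\varepsilon$. Hence $\pi s$ is the fibre of $\bar\phi_1$ at $(e,e)$. This is a homotopy equivalence, so $\pi$ is also surjective on cohomology. ∎

## 4. Proof of the theorem

### Full faithfulness

Let $V,W\in\mathcal C$. By (9), the map induced by $F$ on morphisms is
$$\operatorname{Hom}_R^G(V,W)\longrightarrow\operatorname{Hom}_R^G(V,C(FW)).\tag{10}$$
Both complexes are complete and $\hbar$-torsion-free, because the targets are.

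An equivariant map modulo $\hbar$ lifts to an $R$-linear map $f$ by (L). Its average $\int gfg^{-1}\,dg$ is an equivariant $R$-linear lift. The average is computed on each vector, in each factor of the product and modulo each $\hbar^m$, where the integrand is a regular function of $g$.

The reduction of (10) modulo $\hbar$ is therefore
$$\operatorname{Hom}_B^G(\bar V,\bar W)\longrightarrow\operatorname{Hom}_B^G\big(\bar V,\overline{C(FW)}\big).$$
This is a homotopy equivalence by Lemma 2(1). By (F), the map (10) is a quasi-isomorphism.

### Essential surjectivity

Fix $(M,\phi)\in\mathcal T$. We take a free resolution of the triple $C^{\rm fin}$ and complete it.

**Step 1: a free resolution.** Let $E$ be a graded rational representation. By (1), the operators $\nu(t)=\mu(t)+\hbar\rho(t)$ on $D\otimes E$ are $D$-linear. Consequently $[\nu(s),\nu(t)]=\hbar\nu([s,t])$.

So $\nu$ is a representation of $\mathfrak g[\hbar]$ with its bracket multiplied by $\hbar$. Its Chevalley–Eilenberg chain complex is $\Lambda\mathfrak g\otimes D\otimes E=R\otimes E$, and Cartan's formula for this complex is exactly (2). Thus $R\otimes E$ is a triple whose differential vanishes on $E$.

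Now attach cells in the usual way, starting from $V_0=0$. Given a closed degree-zero map $f_i:V_i\to C^{\rm fin}$, let
$$E^q=\{(v,c)\in V_i^{q+1}\oplus(C^{\rm fin})^q:\ dv=0,\ f_iv=\partial c\}.$$
Put $V_{i+1}=V_i\oplus(R\otimes E)$, and add to its differential the $R$-linear extension of $(v,c)\mapsto v$. Extend $f_i$ by $(v,c)\mapsto c$.

The first stage is surjective on cohomology, and each later stage kills the preceding kernel. So the union $V_\infty\to C^{\rm fin}$ is a quasi-isomorphism. Both sides are $\hbar$-torsion-free, so it remains one modulo $\hbar$.

Let $V$ be the completion of $V_\infty$. It satisfies (a), since $V_\infty$ is free over $R$. The dg $B$-module $\bar V$ is semi-free, hence cofibrant. By Lemma 2(2) and (3), the composite
$$\bar V\longrightarrow\bar C^{\rm fin}\longrightarrow\bar C\longrightarrow M_e\tag{11}$$
is a quasi-isomorphism. Since $M_e$ is perfect, so is $\bar V$. Thus $V\in\mathcal C$.

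Since $C$ is complete, our map extends to $V\to C$. By (9), it defines a closed degree-zero morphism $f:FV\to(M,\phi)$.

**Step 2: the component of $f$ in $\mathcal L^0$ is a homotopy equivalence.** View this component as a map of $\mathfrak A^0$-modules, and let $N$ be its cone. Modulo $J$ the map is (11), a quasi-isomorphism between cofibrant dg $B$-modules. Hence $N/JN$ has a $B$-linear contraction.

As a graded module, $N=\mathfrak A^0\otimes_RU'$ with $U'$ satisfying (a). By (L), the contraction lifts to an $\mathfrak A^0$-linear map $\kappa:N\to N$. Then $[d,\kappa]=1-z$, where $z$ is a closed $\mathfrak A^0$-linear map with $z(N)\subset JN$.

By (7), the series $\sum_{i\geq0} z^i$ converges $\hbar$-adically. So $\kappa\sum_{i\geq0}z^i$ is a contraction of $N$.

**Step 3: $f$ is a homotopy equivalence.** For any $L\in\mathcal T$, consider composition with $f$:
$$\mathcal T(L,FV)\longrightarrow\mathcal T(L,(M,\phi)).$$
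Filter both sides by cosimplicial degree. On the $n$-th graded piece, the map is composition with the image in $\mathcal L^n$ of the homotopy equivalence from Step 2. By (F), the map is a quasi-isomorphism. By the Yoneda lemma, $f$ is invertible in $H^0\mathcal T$.

Thus $F$ is a quasi-equivalence. Perfectness appeared only when we transported it along (11), so the proof also holds with that condition deleted. ∎
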